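\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\example}{{\bf Example: }}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\hb}{\hspace*{\fill}$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf Cancellation of filtrations in Hall algebras\\ and cohomology of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A direct proof is given of Reineke's explicit formula for the semistable elements in the Hall algebra of a quiver. Evaluated at a representation, the formula counts filtrations with signs. If the representation is not semistable, these cancel in pairs. Neither the Harder-Narasimhan filtration nor the Harder-Narasimhan recursion is used. Over the complex numbers, the same pairing yields Reineke's formula for the Betti numbers of quiver moduli.
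\end{abstract}

\section{Introduction}

Since the work of Harder and Narasimhan \cite{HN}, semistable objects have usually been counted by a recursion, obtained by sorting all objects according to a canonical filtration. For vector bundles on curves, the recursion was solved in \cite{Za} and \cite{LR}. For quiver representations, Reineke \cite{Re} constructed and solved it in the Hall algebra. His solution (\cite{Re}, Theorem 5.1) is
$$\chi_d^{ss}=\sum_{d^*}(-1)^{s-1}v^{-\langle d^*\rangle}\chi_{d^1}*\ldots*\chi_{d^s},$$
summed over the decompositions $d=d^1+\ldots+d^s$ whose proper partial sums all have larger slope than $d$. From it, he derived the Betti numbers of quiver moduli in the coprime case (\cite{Re}, Theorem 6.7).

The purpose of this note is to obtain both theorems, in their full generality, from one elementary cancellation.

The proofs of the explicit formula known to us have two stages. First, existence and uniqueness of the Harder-Narasimhan (HN) filtration give the recursion. Then the recursion is inverted by an identity on sequences of dimension types. In \cite{Re}, this identity is proved by induction, using a simplicial complex of convex coarsenings of a polygon. Later treatments and generalizations include \cite{Jo} and (\cite{Po}, 6). The shortest complete one we know is Mozgovoy's (\cite{Mo}, 2.4). It assumes the recursion, substitutes it into the formula, sums over a Boolean interval, and excludes the remaining terms by a case analysis of slopes.

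Our proof (Theorem \ref{ex}) omits both stages. The value of the right hand side at a representation $X$ is a signed count of filtrations of $X$. If $X$ is not semistable, we choose a subrepresentation $M$ which violates semistability by the largest amount. In each filtration, we take the last term $U$ not containing $M$, and we insert or delete $U+M$. This reverses the sign, so the count is zero. The only inequality required comes from the dimension formula for a sum of two subspaces.

The pairing works over any field. Applied over ${\bf C}$, it gives the Betti numbers (Theorem \ref{betti}) without the Hall algebra, Riedtmann's formula, quotients over finite fields or the Weil conjectures. Here we quote two standard tools: King's construction of the moduli space with its universal family, and the virtual Poincar\'e polynomial. Using the latter in place of point counts is a known technique; see \cite{Jo}, \cite{MR}.

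The idea behind the pairing has earlier sources. Contracting a poset along $U\leq U+M\geq M$ is Quillen's conical contraction \cite{Qu}, and expressing such a contraction as a pairing of chains is familiar from group theory (see \cite{KR}). The closest precedent is Orlik's computation of the cohomology of period domains \cite{Or}. It rests on the fact, proved with Quillen's method, that the destabilizing rational subspaces of an unstable filtered vector space span a contractible subcomplex of the Tits building. Lemma \ref{pair} is the counterpart of this fact for quivers. Our contribution is the observation that Reineke's formula, read at a single representation, is the Euler characteristic form of this statement, and so can be proved without the recursion. We have not found this proof in the literature.

Section \ref{filt} constructs the pairing, and section \ref{hall} deduces the explicit formula; these two sections rely on no outside results. Section \ref{coh} treats the Betti numbers. In section \ref{appl}, we recover the HN system and work out an example.

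\section{Quiver representations and positive filtrations}\label{filt}

Let $Q$ be a finite quiver with vertex set $I$, and let ${\bf k}$ be a field. All representations are finite-dimensional, and $\dimv X\in{\bf N}I$ is the dimension type of $X$. For $e\in{\bf N}I$, put $\dim e=\sum_ie_i$. A linear form $\Theta$ on ${\bf Z}I$ is given, and the slope of $e\neq0$ is $\mu(e)=\Theta(e)/\dim e$. Functions of dimension types are applied to representations via $\dimv$. A representation $X\neq0$ is semistable (resp.~stable) if every subrepresentation $0\neq U\neq X$ satisfies $\mu(U)\leq\mu(X)$ (resp.~$\mu(U)<\mu(X)$).

We fix $0\neq d\in{\bf N}I$ and set
$$\theta(e)=\Theta(e)-\mu(d)\dim e.$$
Thus a representation $X$ of dimension type $d$ has $\theta(X)=0$, and it is semistable if and only if $\theta(U)\leq 0$ for all $U\subset X$. Since $\theta$ is linear, any two subrepresentations satisfy
\begin{equation}\label{mod}
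\theta(U+M)+\theta(U\cap M)=\theta(U)+\theta(M).
\end{equation}

\begin{definition}
Let $\dimv X=d$. A filtration $0=X^0\subsetneq X^1\subsetneq\ldots\subsetneq X^s=X$ by subrepresentations is called positive if $\theta(X^k)>0$ for $0<k<s$. Its length is $s$, and its type is the tuple $d^*=(d^1,\ldots,d^s)$ with $d^k=\dimv X^k/X^{k-1}$.
\end{definition}

Let ${\cal D}$ be the finite set of tuples $d^*$ of non-zero dimension types with sum $d$ such that $\mu(d^1+\ldots+d^k)>\mu(d)$ for $0<k<s$. A filtration is positive precisely when its type lies in ${\cal D}$. If $X$ is semistable, then $0\subset X$ is its only positive filtration.

\begin{lemma}\label{pair}
If $X$ is not semistable, the set of its positive filtrations carries an involution which changes the length by one.
\end{lemma}

\proof The function $\theta$ takes finitely many values on subrepresentations of $X$. Choose $M\subset X$ with $\theta(M)$ maximal. Then $\theta(M)>0$, and (\ref{mod}) gives
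$$\theta(U+M)\geq\theta(U)\quad\mbox{for all }U\subset X.$$
In a positive filtration, let $X^k$ be the last term not containing $M$; it exists since $M\neq0$, and $k<s$. Put $V=X^k+M$, so that $X^k\subsetneq V\subset X^{k+1}$. We have $\theta(V)>0$: for $k=0$ because $V=M$, and for $k>0$ by the inequality. In particular, $V\neq X$.

If $V\neq X^{k+1}$, insert $V$ into the filtration; if $V=X^{k+1}$, delete it. The result is a positive filtration in which $X^k$ is still the last term not containing $M$. Repeating the operation therefore restores the original filtration. \hb

\section{Hall algebras and the explicit formula}\label{hall}

The representations of $Q$ on the spaces ${\bf k}^{e_i}$ form the vector space
$$R_e=\bigoplus_{\alpha:i\rightarrow j}{\rm Hom}({\bf k}^{e_i},{\bf k}^{e_j}).$$
The group $G_e=\prod_i{\rm GL}_{e_i}({\bf k})$ acts on it by base change, and $R_e^{ss}\subset R_e$ denotes the set of semistable representations. We write
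$$\langle e,e'\rangle=\sum_ie_ie'_i-\sum_{\alpha:i\rightarrow j}e_ie'_j,\qquad
\langle d^*\rangle=\sum_{k<l}\langle d^l,d^k\rangle.$$
For the rest of this section, ${\bf k}$ is finite with $v^2$ elements. Our conventions are those of \cite{Re}.

\begin{definition}
Let ${\cal H}_e$ be the space of $G_e$-invariant functions $R_e\rightarrow{\bf C}$, viewed as functions on isomorphism classes. The Hall algebra is ${\cal H}=\bigoplus_e{\cal H}_e$, where the product of $f\in{\cal H}_e$ and $g\in{\cal H}_{e'}$ is
$$(f*g)(X)=v^{\langle e',e\rangle}\sum_{U\subset X,\ \dimv U=e}f(U)\,g(X/U),\qquad X\in R_{e+e'}.$$
The characteristic functions of $R_e$ and $R_e^{ss}$ are denoted by $\chi_e$ and $\chi_e^{ss}$.
\end{definition}

Iterating the definition, with any bracketing, we obtain for $f_k\in{\cal H}_{d^k}$:
\begin{equation}\label{prod}
v^{-\langle d^*\rangle}(f_1*\ldots*f_s)(X)=\sum_{X^*\text{ of type }d^*}\ \prod_{k=1}^sf_k(X^k/X^{k-1}).
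\end{equation}

\begin{theorem}[\cite{Re}, Theorem 5.1]\label{ex}
For every $0\neq d\in{\bf N}I$,
$$\chi_d^{ss}=\sum_{d^*\in{\cal D}}(-1)^{s-1}v^{-\langle d^*\rangle}\chi_{d^1}*\ldots*\chi_{d^s}.$$
\end{theorem}

\proof By (\ref{prod}), the value of the right hand side at $X\in R_d$ is the sum of $(-1)^{s-1}$ over all positive filtrations of $X$. If $X$ is semistable, only $0\subset X$ occurs, and the sum is $1$. Otherwise, it is $0$ by Lemma \ref{pair}. \hb

\section{Betti numbers of quiver moduli}\label{coh}

In this section, ${\bf k}={\bf C}$, the symbol $v$ is an indeterminate, and $q=v^2$. We begin by stating the first of the two quoted tools.

Every complex variety $Z$ has a virtual Poincar\'e polynomial $P(Z)\in{\bf Z}[v]$, defined by Deligne's weight filtration (\cite{De}; see \cite{Fu}, 4.5). It extends additively to constructible sets and has the following properties.
\begin{description}
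\item[(P1)] $P$ is additive on finite disjoint unions and multiplicative on products, hence on Zariski locally trivial fibrations.
\item[(P2)] If a morphism $f$ is injective on a constructible set $Z$, then $P(f(Z))=P(Z)$.
\item[(P3)] If $Z$ is smooth and projective, then $P(Z)=\sum_i\dim H^i(Z,{\bf C})\,v^i$.
\end{description}
Property (P2) follows from additivity by noetherian induction: in characteristic zero, an injective morphism from an irreducible variety is birational onto the closure of its image.

Put $[n]!=\prod_{m=1}^n(q^m-1)/(q-1)$. We have $P({\bf C}^n)=q^n$. Choosing the columns of an invertible matrix one at a time gives $P({\rm GL}_n)=\prod_{m=0}^{n-1}(q^n-q^m)$. Hence
$$r_e:=P(R_e)=\prod_{\alpha:i\rightarrow j}q^{e_ie_j},\qquad
g_e:=P(G_e)=\prod_iq^{\binom{e_i}{2}}(q-1)^{e_i}[e_i]!.$$
These are the polynomials which give $\#R_e$ and $\#G_e$ over a field with $q$ elements.

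\begin{definition}
For $d^*\in{\cal D}$, let $Y_{d^*}$ be the variety of pairs $(X,X^*)$, where $X\in R_d$ and $X^*$ is a filtration of $X$ of type $d^*$.
\end{definition}

\begin{lemma}\label{flags}
We have $\displaystyle\frac{P(Y_{d^*})}{g_d}=q^{-\langle d^*\rangle}\prod_{k=1}^s\frac{r_{d^k}}{g_{d^k}}$.
\end{lemma}

\proof The representations preserving a given $I$-graded flag are the block triangular ones. So $Y_{d^*}$ is a vector bundle of rank $a=\sum_{k\leq l}\sum_{\alpha:i\rightarrow j}d^l_id^k_j$ over a product of partial flag varieties. Counting Schubert cells gives
$$P(Y_{d^*})=q^a\prod_i\frac{[d_i]!}{[d_i^1]!\cdots[d_i^s]!}.$$
Now divide by $g_d$ and use $\binom{d_i}{2}=\sum_k\binom{d_i^k}{2}+\sum_{k<l}d_i^ld_i^k$. \hb

\begin{proposition}\label{alt}
We have $P(R_d^{ss})=\sum_{d^*\in{\cal D}}(-1)^{s-1}P(Y_{d^*})$.
\end{proposition}

\proof The disjoint union of the $Y_{d^*}$ splits into three parts: the subset $R_d^{ss}$ of $Y_{(d)}=R_d$, and the sets $Y^{\rm odd}$ and $Y^{\rm ev}$ of pairs with $X$ not semistable and $X^*$ of odd, resp.~even, length. All three are constructible by Chevalley's theorem. We have to show $P(Y^{\rm odd})=P(Y^{\rm ev})$.

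By (\ref{mod}), if two subrepresentations of $X$ maximize $\theta$, then so does their intersection. Hence there is a smallest maximizer $M(X)$. With this choice of $M$, Lemma \ref{pair} defines a bijection $Y^{\rm odd}\rightarrow Y^{\rm ev}$. Its graph $\Gamma$ is obtained by forgetting $M$ from the set of data $(X,X^*,X'^*,M)$ subject to the following conditions, where $M$ and $U$ range over Grassmannians of $I$-graded subspaces:
\begin{itemize}
\item $M$ is a subrepresentation of $X$, and there is no subrepresentation $U$ with $\theta(U)>\theta(M)$, or with $\theta(U)=\theta(M)$ and $\dim U<\dim M$;
\item the longer of the two filtrations arises from the shorter one by inserting, directly after one of its terms, the sum of that term and $M$.
\end{itemize}
These are built from rank conditions by Boolean operations and projections, so $\Gamma$ is constructible, again by Chevalley's theorem. It projects bijectively onto both $Y^{\rm odd}$ and $Y^{\rm ev}$, and (P2) applies. \hb

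Now assume that $Q$ has no oriented cycles, that $\Theta$ is integral, and that $d$ is coprime, i.e.~$\gcd(\Theta(d),\dim d)=1$. Then the $d_i$ have no common divisor. Moreover, $\theta(e)\neq0$ for $0<\dim e<\dim d$, so all $X\in R_d^{ss}$ are stable.

The second quoted tool is King's theorem for this situation (\cite{Ki}, sections 4 and 5, in particular Proposition 5.3; see also \cite{Re2}, 3.5). There is a geometric quotient $\pi:R_d^{ss}\rightarrow{\cal M}_d^{ss}$ by $G_d$, which is smooth and projective (possibly empty). It carries a universal family, that is, a representation of $Q$ in algebraic vector bundles whose fibre at $\pi(X)$ is isomorphic to $X$.

\begin{lemma}\label{quot}
Under these assumptions, $P({\cal M}_d^{ss})=(q-1)P(R_d^{ss})/g_d$.
\end{lemma}

\proof An endomorphism $\phi$ of a stable $X\in R_d$ is zero or invertible. Otherwise, $\theta({\rm Ker}\,\phi)$ and $\theta({\rm Im}\,\phi)$ would both be negative, although their sum is $\theta(X)=0$. Subtracting an eigenvalue, we see that $\phi$ is a scalar. Thus every point of $R_d^{ss}$ has stabilizer ${\bf C}^*$.

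Order the matrix entries of $G_d$, and let $S\subset G_d$ consist of the elements whose first non-zero entry is $1$. Multiplication ${\bf C}^*\times S\rightarrow G_d$ is bijective, so $P(S)=g_d/(q-1)$.

Partition ${\cal M}_d^{ss}$ into finitely many locally closed subvarieties $W$ on which the universal bundles are trivial. A trivialization gives a section $\sigma$ of $\pi$ over $W$. The map $S\times W\rightarrow\pi^{-1}(W)$, $(g,w)\mapsto g\cdot\sigma(w)$, is bijective. By (P2) and summation over $W$, we get $P(R_d^{ss})=P(S)P({\cal M}_d^{ss})$. \hb

\begin{theorem}[\cite{Re}, Theorem 6.7]\label{betti}
If $Q$ has no oriented cycles and $d$ is coprime, then
$$\sum_i\dim H^i({\cal M}_d^{ss},{\bf C})\,v^i=(v^2-1)\sum_{d^*\in{\cal D}}(-1)^{s-1}v^{-2\langle d^*\rangle}\prod_{k=1}^s\frac{r_{d^k}}{g_{d^k}}.$$
\end{theorem}

\proof The left hand side is $P({\cal M}_d^{ss})$ by (P3). Apply Lemma \ref{quot}, Proposition \ref{alt} and Lemma \ref{flags}. \hb

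\section{Applications and an example}\label{appl}

We return to a finite field with $v^2$ elements, and keep the assumption that $Q$ has no oriented cycles. Let ${\cal C}\subset{\cal H}$ be the subalgebra generated by the $\chi_i$ for $i\in I$. Ringel \cite{Ri} and Green \cite{Gr} identify it with the positive part of the quantum group of $Q$, specialized at $v$. The results of \cite{Re} on this subalgebra can now be placed after the explicit formula.

\begin{corollary}\label{comp}
All $\chi_d^{ss}$ belong to ${\cal C}$.
\end{corollary}

\proof By Theorem \ref{ex}, it suffices to treat the $\chi_e$, for which we argue as in (\cite{Re}, Lemma 4.4). Number the vertices $1,\ldots,n$ so that every arrow decreases the number. The filtrations counted by $\chi_1^{*e_1}*\ldots*\chi_n^{*e_n}$ in (\ref{prod}) then correspond to arbitrary choices of a complete flag at each vertex. So this product is a non-zero multiple of $\chi_e$. \hb

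The HN filtration enters only when we want to speak about it. Suppose that $\mu(d^1)>\ldots>\mu(d^s)$, and let $\chi_{d^*}^{HN}$ be the characteristic function of the representations admitting a filtration of type $d^*$ with semistable subquotients. The non-zero functions of this form constitute the HN system.

\begin{corollary}[cf.~\cite{Re}, 4.7--4.9]\label{hn}
We have
$$\chi_{d^*}^{HN}=v^{-\langle d^*\rangle}\chi_{d^1}^{ss}*\ldots*\chi_{d^s}^{ss}\in{\cal C}.$$
These functions have disjoint supports, hence are orthogonal for the form $\sum_Xf(X)g(X)$. Those with $d^1+\ldots+d^s=d$ add up to $\chi_d$.
\end{corollary}

\proof By (\ref{prod}) and Corollary \ref{comp}, we only need that each $X\neq0$ has exactly one filtration with semistable subquotients of strictly decreasing slopes. We recall the classical argument. Among the non-zero subrepresentations of maximal slope, choose $X^1$ of maximal dimension. It is semistable, and all non-zero subrepresentations of $X/X^1$ have smaller slope, so existence follows by induction. Conversely, intersecting any such filtration with a subrepresentation $U\neq0$ shows that $\mu(U)\leq\mu(X^1)$, with equality only if $U\subset X^1$. This determines $X^1$, and uniqueness follows by induction. \hb

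\example Let $Q$ have $n\geq2$ arrows from $i$ to $j$, and take $\Theta(e)=e_i$ and $d=i+2j$. A representation $X$ is an $n$-tuple of vectors in ${\bf k}^2$. A subrepresentation has $\theta>0$ if and only if its dimension type is $i$ or $i+j$.

If the vectors span ${\bf k}^2$, then $X$ is semistable. If they span a line $L$, then $M=({\bf k},L)$, and the two positive filtrations $0\subset X$ and $0\subset M\subset X$ cancel. If they all vanish, then $M=({\bf k},0)$, and the pairs are
$$(0\subset X)\leftrightarrow(0\subset M\subset X),\qquad
(0\subset({\bf k},L)\subset X)\leftrightarrow(0\subset M\subset({\bf k},L)\subset X),$$
where $L$ runs over all lines in ${\bf k}^2$.

The set ${\cal D}$ consists of $(d)$, $(i,2j)$, $(i+j,j)$ and $(i,j,j)$. Over ${\bf C}$, Proposition \ref{alt} reads
$$P(R_d^{ss})=q^{2n}-1-(q+1)q^n+(q+1)=(q^n-1)(q^n-q).$$
Dividing by $g_d/(q-1)=(q^2-1)(q^2-q)$, we obtain the Poincar\'e polynomial of the Grassmannian of planes in ${\bf C}^n$, which is indeed the moduli space.

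\end{document}
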